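\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\title{A Short Proof of the Spectral Tur\'an Theorems\\
for Expanded Cliques and Generalized Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral Tur\'an theorem was extended to hypergraphs by Liu, Ni, Wang and Kang.
They proved that, for $p\geq r$ and large $n$, the Tur\'an hypergraph $T_r(n,k)$ alone
has the largest $p$-spectral radius among $n$-vertex $r$-uniform hypergraphs with no
expanded clique $H_{k+1}^{(r)}$, and likewise with no generalized fan $F_{k+1}^{(r)}$.
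We give one short, self-contained proof of both theorems. It covers every $p>1$ and all
$n\geq C^{p/(p-1)}$, where $C$ depends only on $k$ and $r$. The idea is to keep the
eigenvector fixed and regard it as a probability distribution with small atoms. For any
such distribution, a direct argument produces a complete $k$-partite hypergraph of at
least the same weight. No stability theorem, removal lemma or earlier Tur\'an-type result
is assumed.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a hypergraph whose edges all have $r$ vertices. It is
\emph{$F$-free} if it has no subgraph isomorphic to $F$. Tur\'an \cite{Turan} found the
$K_{k+1}$-free graph of order $n$ with the most edges. Guiduli \cite{Guiduli} and
Nikiforov \cite{Nikiforov2007} showed that the same graph has the largest spectral radius.
This paper concerns two extensions of the latter result to $r$-graphs.

\subsection{$p$-spectral radius of hypergraphs}

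For an $r$-graph $H$ and a real vector $\bm{x}$ indexed by its vertices, put
\[
P_H(\bm{x})=r!\sum_{e\in E(H)}\prod_{v\in e}x_v,
\qquad
\lambda^{(p)}(H)=\max_{\|\bm{x}\|_p=1}P_H(\bm{x}).
\]
The number $\lambda^{(p)}(H)$ is the \emph{$p$-spectral radius} of $H$; see
\cite{KLM,Nikiforov2014}. The maximum is attained at a nonnegative vector, and we call
every nonnegative maximizer an \emph{eigenvector}. For $p>1$ the unit sphere is of class
$C^1$, so Lagrange multipliers give, at every vertex $v$,
\begin{equation}\label{eq:eigen}
\lambda^{(p)}(H)\,x_v^{p-1}=(r-1)!\sum_{e\in E(H):\,v\in e}\ \prod_{u\in e\setminus\{v\}}x_u .
\end{equation}

\subsection{Spectral Tur\'an-type problem for hypergraphs}

Let $k\geq r\geq 2$. Given a partition of a vertex set into $k$ parts, some possibly empty,
the \emph{complete $k$-partite} $r$-graph consists of all $r$-sets with at most one vertex
in each part. Its subgraphs are called \emph{$k$-partite}. When there are $n$ vertices and
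the part sizes differ by at most one, it is denoted by $T_r(n,k)$.

The \emph{expanded clique} $H_{k+1}^{(r)}$ has a \emph{core} $[k+1]=\{1,\ldots,k+1\}$ and,
for each pair of core vertices, one edge made of that pair and $r-2$ vertices used nowhere
else. The \emph{generalized fan} $F_{k+1}^{(r)}$ is defined in the same way, except that the
pairs inside $[r]$ are covered by the single edge $[r]$. Building on work of Mubayi
\cite{Mubayi}, Pikhurko \cite{Pikhurko} proved that for large $n$ the unique largest
$H_{k+1}^{(r)}$-free $r$-graph is $T_r(n,k)$. Mubayi and Pikhurko \cite{MP} proved the same
for $F_{k+1}^{(r)}$.

Liu, Ni, Wang and Kang \cite{LNWK} obtained the $p$-spectral versions of both results for
$p\geq r$. They derive spectral stability from the stability theorems of \cite{Mubayi,MP},
and then analyze an extremal hypergraph in each of the two cases. A second route combines
degree stability (see Liu, Mubayi and Reiher \cite{LMR}) with a criterion of Keevash, Lenz
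and Mubayi \cite{KLM}. Hou, Liu and Zhao \cite{HLZ} pointed out this route for expansions.
Zheng, Li and Fan \cite{ZLF} extended the criterion and treated both hypergraphs for all
$p>1$, and Zheng, Li and Su \cite{ZLS} gave a general reduction that covers expansions of
color-critical graphs. Each route needs a hypergraph stability theorem, a transfer to the
spectral setting, and the solution of the $k$-partite case by Kang, Nikiforov and Yuan
\cite{KNY}.

\subsection{Main results}

We give a proof whose only outside tools are classical inequalities and elementary calculus.
Let $D_{k+1}^{(r)}$ be $H_{k+1}^{(r)}$ together with the edge $[r]$; thus
$D_{k+1}^{(2)}=K_{k+1}$. It contains both $H_{k+1}^{(r)}$ and $F_{k+1}^{(r)}$, so one
argument suffices for the two problems.

\begin{theorem}\label{thm:main}
For $k\geq r\geq 2$ there is $C=C(k,r)$ with the following property. If $p>1$ and $H$ is a
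$D_{k+1}^{(r)}$-free $r$-graph on $n\geq C^{p/(p-1)}$ vertices, then
$\lambda^{(p)}(H)\leq\lambda^{(p)}(T_r(n,k))$, and equality holds exactly when
$H\cong T_r(n,k)$.
\end{theorem}

In particular we recover Theorems 1.1 and 1.2 of \cite{LNWK}, with a threshold that does not
depend on $p$.

\begin{corollary}
Let $k\geq r\geq2$, $p\geq r$ and $n\geq C^2$. Then $T_r(n,k)$ is the unique maximizer of
$\lambda^{(p)}$ among $H_{k+1}^{(r)}$-free $r$-graphs of order $n$, and also among
$F_{k+1}^{(r)}$-free $r$-graphs of order $n$.
\end{corollary}

Theorem \ref{thm:main} will follow from a statement in which neither $p$ nor $n$ appears.
A \emph{probability vector} is a nonnegative vector with sum $1$, and its \emph{support} is
the set of vertices where it is positive.

\begin{theorem}\label{thm:weighted}
For $k\geq r\geq 2$ there is $\varepsilon\in(0,1)$ with the following property. Let $H$ be a
$D_{k+1}^{(r)}$-free $r$-graph, and let $\bm{x}$ be a probability vector on $V(H)$ with all
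entries at most $\varepsilon$. If $P_H(\bm{x})\geq P_K(\bm{x})$ for every complete $k$-partite
$r$-graph $K$ on $V(H)$, then the support of $\bm{x}$ induces a $k$-partite subgraph of $H$.
\end{theorem}

The closest precedent for Theorem \ref{thm:weighted} is due to Li \cite{Li}. He proved that
$P_G(\bm{x})\leq 1-1/k$ when the graph $G$ omits a fixed color-critical graph of chromatic
number $k+1$ and the probability vector $\bm{x}$ has small entries, and he deduced spectral
bounds from this. His proof uses the removal lemma and the Erd\H{o}s--Simonovits stability
theorem. We compare $H$ with the best $k$-partition for the same vector, rather than with a
constant, and this gives the exact answer also when $k$ does not divide $n$. Several steps
below adapt known devices, which are credited where they occur.

Section \ref{sec:prelim} contains three short lemmas. Theorem \ref{thm:weighted} is proved in
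Section \ref{sec:weighted} and Theorem \ref{thm:main} in Section \ref{sec:main}. The last
section shows that the threshold on $n$ has the right form.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $H-S$ for the $r$-graph obtained from $H$ by deleting the vertices in $S$ and all
edges meeting $S$. The \emph{link} of a vertex $v$ is the $(r-1)$-graph with edges
$e\setminus\{v\}$, where $v\in e\in E(H)$. Let $\sigma_j$ be the elementary symmetric
polynomial of degree $j$, with $\sigma_0=1$. If $K$ is complete $k$-partite and $a_i$ is the
sum of the entries of $\bm{x}$ on its $i$th part, then
\begin{equation}\label{eq:PK}
P_K(\bm{x})=r!\,\sigma_r(a_1,\ldots,a_k).
\end{equation}
Put $\pi_{k,r}=k(k-1)\cdots(k-r+1)/k^r$, so that $\pi_{k,r}=\pi_{k-1,r-1}(1-1/k)^{r-1}$.
Throughout, $q=1-1/p$.

\subsection{Bounds on $P_H$}

The first lemma is the weight-shifting argument of Motzkin and Straus \cite{MS} and Frankl and
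R\"odl \cite{FR}, which is also used in \cite{LNWK}.

\begin{lemma}\label{lem:MS}
Let $k\geq r\geq1$. Let $J$ be an $r$-graph and $G$ a graph on the same vertex set. Suppose
that every edge of $J$ is a clique of $G$ and lies in no $(k+1)$-clique of $G$. Then
$P_J(\bm{x})\leq\pi_{k,r}\|\bm{x}\|_1^r$ for all nonnegative $\bm{x}$.
\end{lemma}

\begin{proof}
If two vertices of the support are nonadjacent in $G$, then $P_J$ changes linearly as weight is
moved between them. So all the weight of one of them can be moved to the other without
decreasing $P_J$. Repeating this, we may assume that the support is a clique. If it contains no
edge of $J$, then $P_J(\bm{x})=0$. Otherwise it has at most $k$ vertices, and Maclaurin's
inequality gives $P_J(\bm{x})\leq r!\binom{k}{r}(\|\bm{x}\|_1/k)^r$.
\end{proof}

The next result is due to Kang, Nikiforov and Yuan \cite{KNY}. Like them we rebalance two
parts, but a suitable choice of the new vector keeps the proof short.

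\begin{lemma}\label{lem:partite}
Let $n\geq k\geq r\geq2$ and $p>1$. If $K$ is a complete $k$-partite $r$-graph of order $n$ and
$\bm{x}$ is nonnegative with $\|\bm{x}\|_p=1$, then $P_K(\bm{x})\leq\lambda^{(p)}(T_r(n,k))$.
Equality implies that $K\cong T_r(n,k)$ and that $\bm{x}$ is positive.
\end{lemma}

\begin{proof}
It suffices to show that every pair $(K,\bm{x})$ maximizing $P_K(\bm{x})$ has the last two
properties. Let $V_1,\ldots,V_k$ be the parts. The maximum is positive, so at least $r$ of the
sums $a_i$ in \eqref{eq:PK} are positive. For $v\in V_i$, the right side of \eqref{eq:eigen}
equals $(r-1)!\,\sigma_{r-1}(a_j:j\neq i)>0$. Hence $\bm{x}$ is positive, and constant on each
part. Moreover,
\[
P_K(\bm{x})=A\,a_1a_2+A'(a_1+a_2)+A'',
\]
where $A>0$ and $A',A''\geq0$ depend only on $a_3,\ldots,a_k$.

Suppose that $|V_1|\geq|V_2|+2$. Let $b=|V_1\cup V_2|$ and $\tau=\sum_{v\in V_1\cup V_2}x_v^p$,
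and define $\alpha,\beta\in(0,1]$ by $|V_1|=\alpha b$ and $\sum_{v\in V_1}x_v^p=\beta\tau$.
With $\mu=b^q\tau^{1-q}$ we have
\begin{align*}
a_1a_2&=\mu^2\,[\alpha(1-\alpha)]^q\,[\beta(1-\beta)]^{1-q},\\
a_1+a_2&=\mu\,g(\alpha,\beta),\qquad\text{where }
g(\alpha,\beta)=\alpha^q\beta^{1-q}+(1-\alpha)^q(1-\beta)^{1-q}.
\end{align*}
Move one vertex from $V_1$ to $V_2$, so that $\alpha$ becomes $\alpha'\in[1/2,\alpha)$. Choose
new entries on $V_1\cup V_2$, constant on each new part, so that $\tau$ is unchanged and $\beta$
becomes $\beta'=\min\{\beta,\alpha'\}\in(0,1)$.

Since $\alpha'(1-\alpha')>\alpha(1-\alpha)$ and $\beta'(1-\beta')\geq\beta(1-\beta)$, the product
$a_1a_2$ increases strictly. For the sum, note that $g\leq1$ by the weighted AM--GM inequality,
with equality when the two arguments agree. If $\beta'=\alpha'$, then
$g(\alpha',\beta')=1\geq g(\alpha,\beta)$. Otherwise $\beta'=\beta<\alpha'<\alpha$. The function
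$g(\cdot,\beta)$ is concave with its maximum at $\beta$, so again
$g(\alpha',\beta')\geq g(\alpha,\beta)$. Thus $P_K(\bm{x})$ increases, a contradiction.
\end{proof}

\subsection{Eigenvectors corresponding to $\lambda^{(p)}$}

\begin{lemma}\label{lem:flat}
Let $p>1$ and $c>0$. If an $r$-graph $H$ of order $n$ has $\lambda^{(p)}(H)\geq cn^{rq}$, then
every eigenvector $\bm{x}$ satisfies $x_v/\|\bm{x}\|_1\leq c^{-1/q}/n$ for all $v$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|\bm{x}\|_1\leq n^q$. From
$cn^{rq}\leq P_H(\bm{x})\leq\|\bm{x}\|_1^r\leq n^{(r-1)q}\|\bm{x}\|_1$ we get
$\|\bm{x}\|_1\geq cn^q$. By \eqref{eq:eigen},
$cn^{rq}x_v^{p-1}\leq\|\bm{x}\|_1^{r-1}\leq n^{(r-1)q}$, so $x_v\leq(cn^q)^{-1/(p-1)}$.
Therefore $x_v/\|\bm{x}\|_1\leq(cn^q)^{-1/q}$.
\end{proof}

\section{Proof of Theorem \ref{thm:weighted}}\label{sec:weighted}

Let $\delta>0$ be sufficiently small in terms of $k$ and $r$, and set $\varepsilon=\delta^4$ and
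$\pi=\pi_{k,r}$. The constants in $O(\cdot)$ depend only on $k$ and $r$. Let $H$ and $\bm{x}$
satisfy the hypotheses of Theorem \ref{thm:weighted}, and write $V=V(H)$. The argument has three
steps.
\begin{itemize}\setlength{\itemsep}{0pt}
\item We set aside the edges that contain a poorly covered pair, and then a set $L$ of vertices
of low degree. The set $L$ has small weight (Lemma \ref{lem:L}).
\item The other vertices fall into $k$ classes according to their neighborhoods, and no edge of
$H$ meets a class twice (Lemmas \ref{lem:extend}--\ref{lem:independent}).
\item Putting all of $L$ into one class gives a complete $k$-partite $r$-graph that is heavier
than $H$, unless $L$ has weight zero.
\end{itemize}

\subsection{Preparation for the proof of Theorem \ref{thm:weighted}}

The \emph{weight} of $S\subseteq V$ is $w(S)=\sum_{v\in S}x_v$. Let $X_1,\ldots,X_r$ be independent
random vertices with distribution $\bm{x}$. For an $r$-graph $J$ on a subset of $V$, put
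\[
P(J)=P_J(\bm{x})=\Pr\big(\{X_1,\ldots,X_r\}\in E(J)\big),\qquad
d_J(v)=\Pr\big(\{v,X_2,\ldots,X_r\}\in E(J)\big).
\]
For $S\subseteq V$ and $u\notin S$, the union bound gives
\begin{equation}\label{eq:delete}
P(J)\leq P(J-S)+r\sum_{v\in S}x_v\,d_J(v),\qquad d_{J-S}(u)\geq d_J(u)-r\,w(S).
\end{equation}
If $K$ is defined by assigning each vertex to one of $k$ parts uniformly and independently, then
the expectation of $P(K)$ is $\pi\cdot\Pr(X_1,\ldots,X_r\text{ are distinct})$. Since
$\Pr(X_1=X_2)\leq\varepsilon$, the hypothesis on $H$ yields
\begin{equation}\label{eq:lower}
P(H)\geq\pi-O(\varepsilon).
\end{equation}

The following definition is a variant of the codegree threshold used in \cite{MP,Pikhurko}.
Let $m$ be the order of $H_{k+1}^{(r)}$. A pair $\{u,v\}$ is \emph{heavy} if, for every set
$Z\subseteq V\setminus\{u,v\}$ with $|Z|\leq m$, some edge of $H$ contains $u,v$ and avoids $Z$.
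A pair is \emph{light} if it lies in an edge of $H$ but is not heavy. The forbidden subgraph
enters the proof only through the next lemma.

\begin{lemma}\label{lem:embed}
Let $S$ be a set of $k+1$ vertices in which every pair is heavy, except possibly one pair of the
form $e\cap S$ with $e\in E(H)$. Then $S$ contains no edge of $H$.
\end{lemma}

\begin{proof}
Assign $e$ to the exceptional pair, if there is one. For each other pair of $S$ in turn, choose an
edge that contains it and avoids all other vertices of $S$ and of the edges already chosen. This
gives a copy of $H_{k+1}^{(r)}$ with core $S$. An edge inside $S$ would complete a copy of
$D_{k+1}^{(r)}$.
\end{proof}

Let $H_0$ be the $r-$graph on $V$ formed by the edges of $H$ in which all pairs are heavy. For a
light pair $\{u,v\}$, all edges containing it meet one set of at most $m$ other vertices. Hence
$\Pr(\{u,v,X_3,\ldots,X_r\}\in E(H))\leq rm\varepsilon$. Every edge of $H$ outside $H_0$ contains
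a light pair, so
\begin{equation}\label{eq:light}
P(H)\leq P(H_0)+O(\varepsilon)\Pr\big(\{X_1,X_2\}\text{ is light}\big).
\end{equation}
Define
\[
L=\{v\in V: d_{H_0}(v)<\pi-\delta\},\qquad s=w(L),\qquad U=V\setminus L,\qquad H_1=H_0-L.
\]
The next lemma is the usual deletion of vertices of low degree.

\begin{lemma}\label{lem:L}
We have $s<\delta^2$, and $d_{H_1}(v)\geq\pi-2\delta$ for all $v\in U$.
\end{lemma}

\begin{proof}
If $s\geq\delta^2$, choose $S\subseteq L$ whose weight $t$ lies in $[\delta^2,\delta^2+\varepsilon]$.
By Lemma \ref{lem:embed}, we may apply Lemma \ref{lem:MS} to $H_0-S$ and the graph of heavy pairs.
Together with \eqref{eq:delete}--\eqref{eq:light}, this gives
\[
\pi-O(\delta^4)\leq P(H_0)\leq\pi(1-t)^r+rt(\pi-\delta)\leq\pi-r\delta^3+O(\delta^4),
\]
a contradiction. The degree bound now follows from \eqref{eq:delete}.
\end{proof}

\subsection{Partition of $U$}

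Let $G$ be the graph on $U$ whose edges are the pairs contained in an edge of $H_1$. All these
pairs are heavy. For $v\in U$, let $N(v)$ be its neighborhood in $G$ and put $M(v)=V\setminus N(v)$.

\begin{lemma}\label{lem:extend}
Every $v\in U$ has $w(M(v))\leq1/k+O(\delta)$. Moreover, if $w(Y)\leq1/(2k)$, then every edge of
$H_1$ can be extended to a $k$-clique of $G$ by adding vertices outside $Y$.
\end{lemma}

\begin{proof}
The link of $v$ in $H_1$ is an $(r-1)$-graph on $N(v)$ whose edges are cliques of $G$. By Lemma
\ref{lem:embed}, none of them lies in a $k$-clique inside $N(v)$. So Lemma \ref{lem:MS} gives
\[
\pi-2\delta\leq d_{H_1}(v)\leq\pi_{k-1,r-1}\,w(N(v))^{r-1}
=\pi\Big(\frac{w(N(v))}{1-1/k}\Big)^{r-1},
\]
which proves the first claim. It follows that any $k-1$ or fewer vertices of $U$ have a common
neighborhood of weight at least $1/k-O(\delta)>w(Y)$. Hence the clique can be built greedily.
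\end{proof}

We now classify the vertices by means of one clique, in the spirit of the
Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{AES}.

\begin{lemma}\label{lem:classes}
There is a partition $U=V_1\cup\cdots\cup V_k$ such that $w(N(u)\setminus N(v))=O(\delta)$ whenever
$u$ and $v$ lie in the same part.
\end{lemma}

\begin{proof}
Let $\{z_1,\ldots,z_k\}$ be a clique of $G$ containing an edge of $H_1$. By Lemma \ref{lem:embed}
its vertices have no common neighbor, so the sets $M(z_1),\ldots,M(z_k)$ cover $V$. Each has weight
at most $1/k+O(\delta)$. Therefore each has weight $1/k+O(\delta)$, and any two overlap in weight
$O(\delta)$. By Lemmas \ref{lem:L} and \ref{lem:extend}, every vertex and every edge of $G$ lies in
such a clique. Thus
\begin{equation}\label{eq:M}
w(M(u))=\frac1k+O(\delta)\quad(u\in U),\qquad
w(M(u)\cap M(v))=O(\delta)\quad(uv\in E(G)).
\end{equation}

Fix one such clique and put $W_i=\bigcap_{j\neq i}N(z_j)$, so that $w(W_i)\geq1/k-O(\delta)$. If
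$y\in W_i$, then $M(y)$ meets each $M(z_j)$ with $j\neq i$ in weight $O(\delta)$. Hence
$w(M(y)\setminus M(z_i))=O(\delta)$. The weights of $M(y)$ and $M(z_i)$ differ by $O(\delta)$, so
also $w(M(z_i)\setminus M(y))=O(\delta)$. Consequently, if $u$ has a neighbor $y\in W_i$, then
\[
w(M(u)\cap M(z_i))\leq w(M(u)\cap M(y))+w(M(z_i)\setminus M(y))=O(\delta).
\]
This cannot hold for all $i$, because the sets $M(z_i)$ cover $V$ and $w(M(u))=1/k+O(\delta)$.
So for each $u\in U$ there is an $i$ with $W_i\subseteq M(u)$. Choose one, and put $u$ in $V_i$.
For $u,v\in V_i$ we have $N(u)\setminus N(v)\subseteq M(v)\setminus W_i$, and the latter set has
weight $w(M(v))-w(W_i)=O(\delta)$.
\end{proof}

\begin{lemma}\label{lem:independent}
For each $i\in[k]$, no edge of $H$ contains two vertices of $V_i$, and $w(V_i)\geq1/(2k)$.
\end{lemma}

\begin{proof}
Suppose that $e\in E(H)$ contains distinct $u,v\in V_i$. The set $Y=e\cup(N(u)\setminus N(v))$ has
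weight $O(\delta)$, so $d_{H_1}(u)>r\,w(Y)$. Hence some edge $f$ of $H_1$ meets $Y$ exactly in $u$.
By Lemma \ref{lem:extend}, $f$ lies in a $k$-clique $Q$ of $G$ with $Q\cap Y=\{u\}$. Every vertex of
$Q\setminus\{u\}$ belongs to $N(u)\setminus Y$, so it is adjacent to $v$ and lies outside $e$. Thus
$S=Q\cup\{v\}$ has $k+1$ vertices and contains $f$, and all its pairs other than $\{u,v\}=e\cap S$
are heavy. This contradicts Lemma \ref{lem:embed}.

It follows that $V_i\subseteq M(u)$ for every $u\in V_i$, so each part has weight at most
$1/k+O(\delta)$. The $k$ weights add up to $1-s>1-\delta^2$, so each is at least $1/k-O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Let $K'$ be the complete $k$-partite $r$-graph on $U$ with parts $V_1,\ldots,V_k$. By Lemma
\ref{lem:independent} it contains $H-L$, so it remains to prove that $s=0$.

Let $\ell$ be the probability that $\{X_1,X_2\}$ is a light pair inside $U$. Such a pair meets two
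different parts and lies in no edge of $H_1$. The vertices $X_3,\ldots,X_r$ fall into $r-2$ further
distinct parts with probability at least $(2k)^{-r}$, and then we get an edge of $K'$ that is not
in $H_1$. Hence $P(K')\geq P(H_1)+(2k)^{-r}\ell$. The probability in \eqref{eq:light} is at most
$\ell+2s$, so by \eqref{eq:delete},
\begin{align}
P(H)&\leq P(H_1)+rs(\pi-\delta)+O(\varepsilon)(\ell+2s)\notag\\
&\leq P(K')+rs\big(\pi-\delta+O(\varepsilon)\big).\label{eq:upper}
\end{align}
In particular, $P(K')\geq\pi-O(\delta^2)$ by \eqref{eq:lower} and Lemma \ref{lem:L}.

Put $a_i=w(V_i)$ and $\rho_i=r!\,\sigma_{r-1}(a_j:j\neq i)$. By \eqref{eq:PK} we have
$\sum_i a_i\rho_i=rP(K')$. Since $\sum_i a_i\leq1$, some $i$ has $\rho_i\geq rP(K')$. Add $L$ to this
part $V_i$, and let $K$ be the resulting complete $k$-partite $r$-graph on $V$. Then
\[
P(K)=P(K')+s\rho_i\geq P(K')+rs\big(\pi-O(\delta^2)\big).
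\]
Subtracting \eqref{eq:upper}, we obtain $0\geq P(K)-P(H)\geq rs\big(\delta-O(\delta^2)\big)$.
Therefore $s=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Take $\varepsilon$ from Theorem \ref{thm:weighted}, and put $c=(2k)^{-r}$ and $C=1/(c\varepsilon)$.
Let $n\geq C^{1/q}$, so that $n\geq k$, and write $T=T_r(n,k)$. Let $H$ be a $D_{k+1}^{(r)}$-free
$r$-graph of order $n$ with $\lambda^{(p)}(H)\geq\lambda^{(p)}(T)$. We must show that $H\cong T$.

The constant vector gives $\lambda^{(p)}(T)\geq\lfloor n/k\rfloor^r n^{-r/p}\geq cn^{rq}$. Let
$\bm{x}$ be an eigenvector of $H$. By Lemma \ref{lem:flat}, the entries of $\bm{x}/\|\bm{x}\|_1$ are
at most $\varepsilon^{1/q}\leq\varepsilon$. By Lemma \ref{lem:partite},
\begin{equation}\label{eq:chain}
P_K(\bm{x})\leq\lambda^{(p)}(T)\leq P_H(\bm{x})
\end{equation}
for every complete $k$-partite $r$-graph $K$ on $V(H)$. So Theorem \ref{thm:weighted} applies to
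$\bm{x}/\|\bm{x}\|_1$, and some such $K$ contains every edge of $H$ inside the support of $\bm{x}$.
For this $K$ we have $P_H(\bm{x})\leq P_K(\bm{x})$, so equality holds throughout \eqref{eq:chain}.
By Lemma \ref{lem:partite}, $K\cong T$ and $\bm{x}$ is positive. Hence $H\subseteq K$, and
$P_H(\bm{x})=P_K(\bm{x})$ forces $H=K$. \hfill$\Box$

\section{Concluding remarks}

\subsection{The edge extremal results}

Among $k$-partite $r$-graphs of order $n\geq k$, the largest number of edges is attained only by
$T_r(n,k)$. So Theorem \ref{thm:weighted} with a constant vector gives the theorems of Pikhurko
\cite{Pikhurko} and of Mubayi and Pikhurko \cite{MP}, including uniqueness, for all
$n\geq\max\{k,1/\varepsilon\}$. No limit in $p$ is needed.

\subsection{Dependence of the threshold on $p$}

Let $r\geq3$, and let $H$ consist of the complete $r$-graph on $k+1$ vertices and $n-k-1$ isolated
vertices. Then $H$ contains neither $H_{k+1}^{(r)}$ nor $F_{k+1}^{(r)}$, and
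$\lambda^{(p)}(H)\geq\pi_{k+1,r}(k+1)^{rq}$. On the other hand, Lemma \ref{lem:MS} and H\"older's
inequality give $\lambda^{(p)}(T_r(n,k))\leq\pi_{k,r}n^{rq}$. With
$\gamma=(\pi_{k+1,r}/\pi_{k,r})^{1/r}>1$, the conclusion of Theorem \ref{thm:main} therefore fails for
\[
k+1\leq n<(k+1)\gamma^{p/(p-1)},
\]
and for every $n\geq k+1$ when $p=1$. Thus the hypothesis $p>1$ is necessary, and the threshold must
grow exponentially in $p/(p-1)$. We have not tried to optimize the constants.

\begin{problem}
For fixed $r\geq3$, how does the best $\varepsilon$ in Theorem \ref{thm:weighted} depend on $k$?
\end{problem}

\end{document}
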